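\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\bf Gravitational Coupling and Equation of Motion\\
for Any Brane Number\\ in Cubic String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hata and Kojita found that the energy of $KBc$ solutions with up to three
branes equals the gauge invariant observable (GIO) supplemented by a term at
the string endpoint. We define this extended coupling for general off-shell
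$KBc$ fields. We show that it is the unique linear functional invariant under
regular $KBc$ gauge transformations and under $K\to1/K$. For every brane number
we then give a hermitian solution whose energy equals this coupling, and which
obeys the equation of motion against itself and against every Fock state.
Conversely, we prove that a pure-gauge solution with at most poles at $K=0$
can obey the equation of motion against Fock states only if its GIO is that
of the perturbative vacuum or of the tachyon vacuum. In this class, and in the
regularization of Hata and Kojita, every additional brane therefore couples to
the graviton through the endpoint term.
\end{abstract}

\tableofcontents

\section{Introduction}

The D25-brane of bosonic string theory is unstable. The other open string
vacua are expected to appear as classical solutions of cubic string field
theory (CSFT) \cite{Wit},
\begin{align}
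S=\frac12\int\Psi Q\Psi+\frac13\int\Psi^3 .
\end{align}
The tachyon vacuum was obtained in \cite{Sch}, and solutions with several
branes can be built from operators that change the background \cite{EM}.
It is a separate question how far one can go within the $KBc$ algebra
\cite{Okawa},
\begin{align}
[K,B]=B^2=c^2=0,\quad \{B,c\}=1,\quad QK=0,\quad QB=K,\quad Qc=cKc ,
\label{KBc}
\end{align}
where the brane number resembles a winding number \cite{MS,HK1}.
For $\Psi=UQU^{-1}$ one considers
\begin{align}
\cN=\frac{\pi^2}{3}\int\Psi^3 .
\end{align}
We use the conventions of \cite{HK3}. The energy density is $-S$, which equals
$\cN/(2\pi^2)$ on shell, so the solution should describe $\cN+1$ branes.

The simplest choice is the Okawa type, $U=1-Bc(1-G(K))$, with
\begin{align}
G(K)\sim K^{n_0}\quad(K\to0),\qquad G(K)\sim K^{-n_\infty}\quad(K\to\infty).
\label{n0ninf}
\end{align}
For $n_0,n_\infty\in\{0,\pm1\}$ it gives $\cN=-n_0-n_\infty$. The symmetry
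between the two integers reflects the invariance of the correlators under the
inversion \cite{HK2}
\begin{align}
K\to1/K,\qquad B\to B/K^2,\qquad c\to cK^2Bc .
\label{inv}
\end{align}
The energy should also be measured by the coupling to a graviton of zero
momentum \cite{BI}. The usual candidate is the gauge invariant observable
(GIO) \cite{GIO}, with the graviton vertex at the string midpoint, but it gives
only $-n_0$. Hata and Kojita \cite{HK3} found that the missing part is the same
vertex at the endpoint:
\begin{align}
\cN=W,\qquad W=2\pi^2\int(\cV_{\rm mid}-\cV_{\rm end})\Psi .
\label{HKresult}
\end{align}
They treated non-hermitian solutions of Okawa type with
$|n_0|,|n_\infty|\le1$, and checked on examples that the discarded terms
vanish. They left open the hermitian case and the mechanism of gauge
invariance of $W$.

Higher brane numbers were reached later with more general $U$. Hata
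\cite{H1,H2} constructed hermitian solutions singular at $K=0$ for every
positive $\cN$. They have the expected GIO and obey the equation of motion
(EOM) against themselves. Kojita \cite{Koj} obtained general formulas for $\cN$
and for this EOM test, with singularities at both $K=0$ and $K=\infty$. She
found solutions for every integer $\cN$ and also evaluated their GIO.

The EOM against Fock states has remained a problem. It fails for the double
brane of \cite{MS} and for Hata's solutions, and Hata asked whether improved
solutions could cure this \cite{H1,H2}. To our knowledge, both EOM tests have
been established for a $KBc$ multi-brane only in the case of Masuda's double
brane \cite{Mas}, which is singular at $K=\infty$ and uses a different
regularization.

In this paper we prove three statements.
\begin{itemize}
\item[(I)] With one local subtraction, $W$ is finite for every regular $KBc$
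field, on shell or not. It is invariant under regular $KBc$ gauge
transformations and under the inversion. Up to normalization, it is the only
linear functional with these two properties.
\item[(II)] For every pair of integers $(n_0,n_\infty)$ there is a hermitian
solution that obeys the EOM against itself and has
\begin{align}
-2\pi^2S=\cN=W=-n_0-n_\infty .
\label{main}
\end{align}
If $n_0\in\{0,1\}$, it also has finite Fock components and obeys the EOM against
every Fock state. All integers $\cN$ occur among the latter solutions.
\item[(III)] The condition $n_0\in\{0,1\}$ is necessary for the EOM against Fock
states. This holds for every $U$ of pole type, a class which contains the
rational $U$ of \cite{HK3,Koj}, with any number of terms and poles of any order.
\end{itemize}
The words ``regular'' and ``pole type'' are defined in Secs.~\ref{sec:setup}
and \ref{sec:Fock}. By (III), the GIO of such a solution is $0$ or $-1$ in units
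of the brane tension. The endpoint term is thus required for every
multi-brane of pole type that passes the Fock test.

We close with the regularization, which is that of \cite{HK2,HK3}. After $Q$
has acted, one replaces
\begin{align}
K\to\kappa=\frac{K_\eps}{1+\eta K_\eps},\quad
B\to\frac{B}{(1+\eta K_\eps)^2},\quad c\to c(1+\eta K_\eps)^2Bc,
\qquad K_\eps=K+\eps .
\label{reg}
\end{align}
From now on a pure-gauge $\Psi$ means the regularized field. Put
$\Gamma=Q\Psi+\Psi^2$. The EOM against the solution itself requires
$\cT=\int\Psi\Gamma\to0$, and the Fock test requires
$\int\phi\,\Gamma\to0$ for every Fock state $\phi$. All limits in (II) hold as
$\eps,\eta\to0$ in any manner. In (III) we assume only the iterated limit with
$\eta\to0$ first. As in the $sz$-method \cite{MS,HK2}, a $KBc$ correlator is
evaluated at fixed total width $s$ and then integrated over $s>0$.

Sec.~\ref{sec:setup} fixes the notation, and Sec.~\ref{sec:W} proves (I).
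In Sec.~\ref{sec:energy} we compute the energy and construct the solutions.
Sec.~\ref{sec:Fock} completes the proof of (II) and proves (III). We conclude in
Sec.~\ref{sec:concl}. Two appendices contain calculations used in the text.

\section{General pure-gauge solutions and their correlators}
\label{sec:setup}

\subsection{Notation}

We follow the notation of \cite{H1}, in which a string field is described by a
function with one variable $z_i$ for each slot between the ghosts $c$. Fields
of ghost number $0$, $1$ and $2$ are superpositions of
\begin{align}
u(K)+f_1Bcf_2,\qquad f_1cf_2Bcf_3,\qquad f_1cf_2cf_3Bcf_4 ,
\end{align}
with $f_i=f_i(K)$. We write them as $u+\lambda_{12}Bc$, $E_{123}\,cBc$ and
$Z_{1234}\,ccBc$. Subscripts denote arguments, so that
$E_{212}=E(z_2,z_1,z_2)$ and $G_1=G(z_1)$.

For a function $M(K)$ define an odd derivation by
\begin{align}
Q_MK=0,\qquad Q_MB=M,\qquad Q_Mc=cMc .
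\end{align}
It respects the algebraic relations in \eqref{KBc}, is linear in $M$ and is
nilpotent. Hence any two $Q_M$ anticommute, and $Q_K=Q$. From $BcfB=fB$ and
$BcfcB=[f,c]B$ we obtain, for $\lambda=\lambda_{12}Bc$,
\begin{align}
Q_M\lambda&=M_2\lambda_{13}\,cBc,\nn\\
[\Psi,\lambda]&=(E_{122}\lambda_{23}-\lambda_{11}E_{123}+\lambda_{12}E_{223})\,cBc,\nn\\
Q_M\Psi&=(M_2E_{134}-E_{124}M_3)\,ccBc,\nn\\
\Psi\Psi'&=(E_{122}E'_{234}-E_{123}E'_{334})\,ccBc .
\label{rules}
\end{align}

Multiplying $U$ on the right by a function of $K$ does not change $UQU^{-1}$.
The general $U$ can therefore be taken as
\begin{align}
U=1-\cF_{12}Bc,\qquad U^{-1}=1+\frac{\cF_{12}}{G_1}Bc,\qquad G_1=1-\cF_{11},
\end{align}
and $n_0,n_\infty$ are defined by \eqref{n0ninf} for this $G$. Then
\cite{H1,Koj}
\begin{align}
UQU^{-1}=z_2\,e_{123}\,cBc,\qquad
e_{123}=\cF_{13}+\frac{\cF_{12}\cF_{23}}{G_2}.
\label{e}
\end{align}
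This field is hermitian if $\cF$ is real and symmetric. In
Secs.~\ref{sec:setup}--\ref{sec:energy} we assume that $\cF$ is holomorphic when
both variables lie in a sector $\Sigma=\{|\arg z|<\vartheta\}$ with
$\vartheta>\pi/2$, and that $G$ has no zero in $\Sigma$.

The replacement \eqref{reg} leaves $Bc$ fixed and sends $cKBc$ to $cJBc$, where
\begin{align}
J=K_\eps(1+\eta K_\eps),\qquad J\p_K=\kappa\p_\kappa .
\end{align}
With the arguments of $\cF$, $G$ and $e$ replaced by $\kappa_i=\kappa(z_i)$, the
regularized field is therefore
\begin{align}
\Psi=UQ_JU^{-1}=J_2\,e_{123}\,cBc,\qquad Q_J\Psi+\Psi^2=0,\qquad
\Gamma=-Q_{\eps+\eta K_\eps^2}\Psi .
\label{Psireg}
\end{align}
We write $\kappa_-=\eps/(1+\eps\eta)$ and $\kappa_+=1/\eta$ for the values of
$\kappa$ at $K=0$ and $K=\infty$.

We call a function \emph{regular} if it is holomorphic near the product of the
closed discs $\{{\rm Re}\,z_i\ge0\}\cup\{\infty\}$ of the Riemann sphere. A
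string field is regular if, according to its ghost number, $u$ and $\lambda$, or
$E/(1+z_2)^2$, or $Z/[(1+z_2)(1+z_3)]^2$ are regular. The field
\eqref{Psireg} is regular for $\eps,\eta>0$.

\subsection{The $sz$-representation}

A hat will denote the inverse Laplace transform from $z_i$ to the widths $t_i$.
We put $s=\sum t_i$ and $\omega=2\pi/s$. Multiplication by $t_i$ corresponds to
$-\p_i$, and multiplication by $e^{i\omega t_i}$ to the shift
$z_i\to z_i-i\omega$ \cite{MS}. In particular,
\begin{align}
\av{h}_s&:=s\int dt_1dt_2\,\hat h\,\delta(s-t_1-t_2)\sin\omega t_1\nn\\
&=\sum_\pm\frac{\pm1}{2i}\int_C\frac{d\zeta}{2\pi i}\,e^\zeta\,
h\Bigl(\frac{\zeta\mp2\pi i}{s},\frac{\zeta}{s}\Bigr).
\label{av}
\end{align}
The contour $C$ consists of two rays leaving a large positive number at angles
$\pm\vartheta'$, with $\vartheta'$ slightly larger than $\pi/2$. On it
$e^\zeta$ decays exponentially, and the two arguments of $h$ have comparable
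moduli. The second line also defines $\av{h}_s$ for functions with power
behavior in $\Sigma$. It vanishes if $h$ depends on one variable only. The shift
$\zeta\to\zeta\pm2\pi i$ shows that it is odd under $z_1\leftrightarrow z_2$.

For regular $h$, subtracting $h(0,0)$ or $h(\infty,\infty)$ gives
$\av{h}_s=O(\min(s,1/s))$. We may thus define
\begin{align}
\tau[h]=\int_0^\infty\frac{ds}{s}\av{h}_s,\qquad
\tau\Bigl[\frac1{(z_1+p)(z_2+q)}\Bigr]
=\int_0^1\frac{\sin2\pi u\;du}{(pu+q(1-u))^2}.
\label{tau}
\end{align}
By Cauchy's formula, a regular $h$ is a superposition of these products and of
functions of one variable. Rescaling $p,q$, and substituting $u\to1-u$, we find
\begin{align}
\tau[h(az_1,az_2)]=\tau[h]\quad(a>0),\qquad \tau[h(1/z_1,1/z_2)]=-\tau[h].
\label{tauinv}
\end{align}

We need one formula for BRST-exact integrals. Let $X=Z_{1234}\,ccBc$ be regular
with $Z_{1224}=0$, as is the case for the last two lines of \eqref{rules}. Then
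$R_X=Z_{2122}+Z_{2212}$ has a double zero at $z_1=z_2$, so that
$R_X/(z_1-z_2)^2$ is regular. In appendix~\ref{app:exact} we show that, for a
polynomial $M$ of degree at most two,
\begin{align}
\int Q_MX=-\frac1\pi\,
\tau\Bigl[(M_1\p_1+M_2\p_2)\frac{R_X}{(z_1-z_2)^2}\Bigr].
\label{exact}
\end{align}
The equality holds for the integrands at each $s>0$. For $M=K$ the differential
operator becomes $-s\p_s$ in \eqref{av}, and hence $\int QX=0$.

\section{Gauge invariance of gravitational coupling}
\label{sec:W}

\subsection{Extended coupling of a general field}

Let $\cV(y)=\frac{2}{\pi i}\,c\p X(iy)\,c\bar\p X(-iy)$ be inserted on the line
along which the two edges of $\Psi$ are glued. The midpoint is $y\to\infty$ and
the endpoint is $y\to0$. Near the endpoint
$\cV(y)=c\p c/(2\pi y)+O(y)$, a singularity that also appears in \cite{BI}. It
does not contribute for the fields of \cite{HK3}, which have a $c$ at their
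edge. For a general field we subtract it and define
\begin{align}
W[\Psi]=2\pi^2\lim_{\Lambda\to\infty,\ \delta\to0}
\int\Bigl(\cV(\Lambda)-\cV(\delta)+\frac{c\p c}{2\pi\delta}\Bigr)\Psi .
\label{Wdef}
\end{align}

For regular $\Psi=E_{123}\,cBc$, the correlators of appendix~\ref{app:corr} give
$2\pi^2\int\cV(y)\Psi=\int d^3t\,\hat E\,\cK_y$. With $\nu=\omega y$, the kernel is
\begin{align}
\cK_y&=-(t_1+t_3)\tanh\frac\nu2+\frac{\gamma}{\omega}\frac{\nu}{2\cosh^2(\nu/2)}
+\frac{\alpha}{\sinh\nu}+\frac{\beta}{\omega}\frac{\nu}{\sinh^2\nu},
\label{kernel}\\
\alpha&=t_1(\cos\omega t_3-1)+t_3(\cos\omega t_1-1),\nn\\
\gamma&=\sin\omega t_1+\sin\omega t_3,\qquad
\beta=\gamma-\sin\omega(t_1+t_3).\nn
\end{align}
The subtraction in \eqref{Wdef} removes the pole $(\alpha+\beta/\omega)/\nu$.

Integrate $\hat E$ at fixed $s$ against each of $t_1+t_3$, $\gamma/\omega$,
$\alpha$ and $\beta/\omega$. The four resulting functions of $s$ decay
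exponentially. They are also bounded as $s\to0$. To see this, expand $E$ at
infinity and use the contour of \eqref{av}. The terms of total degree at most
zero give $O(1)$. The terms of positive degree are $z_2^2$, $z_2$, $z_2^2/z_3$
and $z_2^2/z_1$, and none of them contributes for $s>0$:
\begin{itemize}
\item The first two are supported at $s=0$.
\item For $z_2^2/z_3$ we have $t_1=0$, so $\alpha=\beta=0$. The factor $t_3$
turns it into a constant on the diagonal. For $\gamma$, the two residues
$e^{\pm2\pi i}(\pm i\omega)^2$ cancel.
\item The term $z_2^2/z_1$ is the mirror image of the preceding one.
\end{itemize}

We can now take both limits in \eqref{Wdef} by dominated convergence. As
$\delta\to0$, the four subtracted functions of $\nu$ are bounded and tend to
zero. As $\Lambda\to\infty$, the unsubtracted ones are $O(1+s)$, and only
$\tanh(\nu/2)\to1$ survives. What remains is the integral over $s>0$ of the
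inverse Laplace transform of the regular function
\begin{align}
w(z)=(\p_1+\p_3)E\,\big|_{z_1=z_2=z_3=z}.
\end{align}
Therefore
\begin{align}
W[\Psi]=w(0)-w(\infty).
\label{Wformula}
\end{align}
The first term is the customary value of the GIO \cite{H2}, in which the
contribution $w(\infty)\delta(s)$ of zero width is counted in full. The endpoint
term removes that contribution.

\subsection{Invariance and uniqueness}

The inversion \eqref{inv} acts as
$E\to z_2^2E(1/z_1,1/z_2,1/z_3)$ and preserves regularity. It sends $w(z)$ to
$-w(1/z)$, so $W$ is inversion symmetric off shell.

Next consider $\delta\Psi=Q\lambda+[\Psi,u+\lambda]$ with regular $u$ and
$\lambda$. The commutator with $u$ multiplies $E$ by $u_3-u_1$ and does not
contribute to $w$. For the commutator with $\lambda$, let a superscript denote
the derivative with respect to that slot, taken on the diagonal. Then
\eqref{rules} gives
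\begin{align}
(E^1\lambda+E\lambda^2)-\bigl[(\lambda^1+\lambda^2)E+\lambda(E^1+E^3)\bigr]
+(\lambda^1E+\lambda E^3)=0 .
\end{align}
Only $Q\lambda$ is left, and
\begin{align}
\delta w(z)=z\frac{d}{dz}\lambda(z,z).
\label{deltaw}
\end{align}
This vanishes at $z=0$ and at $z=\infty$. Thus $W$ is gauge invariant, without
use of the EOM or of twist symmetry.

Conversely, a gauge invariant linear functional annihilates $Q\lambda$ and all
commutators. Take $u=1/(1+K)$ and proceed in three steps.
\begin{enumerate}
\item Since $E_{123}-E_{121}$ is $u_3-u_1$ times a regular field, we may replace
$E$ by $h_{12}=E_{121}$.
\item The commutator of $h_{12}\,cBc$ with $Bc$ is $h_{22}\,cBc$. We may thus
assume $h_{22}=0$.
\item For such $h$, the commutator with $uBc$ is $h_{12}(u_2-u_1)\,cBc$. These
exhaust the functions with a double zero at $z_1=z_2$.
\end{enumerate}
The functional therefore depends only on $\p_1h(z,z)=w(z)$. Every regular $w$
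vanishing at $0$ and $\infty$ has the form \eqref{deltaw}, because $w/z$ then has
a regular primitive. So the functional is a combination of $w(0)$ and
$w(\infty)$, and inversion symmetry selects their difference. This proves (I).

For the pure-gauge field, \eqref{e} gives $(\p_1+\p_3)e=-G'/G$ on the diagonal.
Hence, for every $\cF$, hermitian or not,
\begin{align}
W=\Bigl[\frac{\kappa\,G'(\kappa)}{G(\kappa)}\Bigr]_{\kappa_-}^{\kappa_+}
\ \longrightarrow\ -n_0-n_\infty .
\label{Wpure}
\end{align}

\section{Relation between $\cN$ and the extended coupling}
\label{sec:energy}

\subsection{The action at finite $\eps$ and $\eta$}

We use the deformation method of \cite{HK1,H1}. After regularization,
$\cF^{(\sigma)}_{12}=1-G_2^{\,\sigma}+\sigma(\cF_{12}-\cF_{22})$ with
$0\le\sigma\le1$ joins $U$ to the identity through regular invertible fields.
Let $\delta$ be the $\sigma$-derivative and
$\lambda=U\delta U^{-1}=\lambda_{12}Bc$. Then $\lambda_{11}=-\delta\ln G_1$ and
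$\delta\Psi=Q_J\lambda+[\Psi,\lambda]$. Cyclicity and $Q_J\Psi=-\Psi^2$ give
\begin{align}
\delta\!\int\Psi^3=-3\int Q_J\bigl((Q_J\Psi)\lambda\bigr),\qquad
\delta\!\int\Psi Q\Psi=2\int Q_J\bigl((Q\Psi)\lambda\bigr).
\label{variations}
\end{align}
In the second equation we used $\int Q(\Psi\delta\Psi)=0$ and
\[
\int (Q\Psi)[\Psi,\lambda]=\int Q(\Psi^2)\,\lambda=\int(Q_JQ\Psi)\lambda .
\]

Both expressions are of the form \eqref{exact}, with $X=(Q_M\Psi)\lambda$ and
$M=J$ or $K$. For this field
$Z_{1234}=(M_2J_3e_{133}-J_2M_3e_{123})\lambda_{34}$, so that
\begin{align}
R_X=J_1M_2\,(e_{211}\lambda_{12}-e_{212}\lambda_{22})
+M_1J_2\,(e_{222}\lambda_{22}-e_{221}\lambda_{12}).
\end{align}
Symmetric functions drop out of \eqref{exact}, so we may replace the second term
by minus its transpose. Moreover, \eqref{rules} gives
\begin{align}
\delta e_{212}=\lambda_{22}+e_{211}\lambda_{12}-\lambda_{22}e_{212}
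+\lambda_{21}e_{112},\qquad
\delta e_{111}=\lambda_{11}(1+e_{111}).
\end{align}
Hence $R_X$ may be replaced by $J_1M_2\,\delta\Xi$, where
\begin{align}
\Xi&=e_{212}-e_{111}+\ln\frac{G_2}{G_1}
=2-\frac{D_{12}}{G_1}+\ln\frac{G_2}{G_1},\nn\\
D_{12}&=1+G_1G_2-\cF_{12}\cF_{21}.
\end{align}
The identity $(\p_1+\p_3)e=-G'/G$ shows that $\Xi$ has a double zero on the
diagonal. Since $\kappa(z)$ is a M\"obius map, we can define
\begin{align}
\cY=\frac{J_1J_2\,\Xi}{(z_1-z_2)^2}
=\frac{\kappa_1\kappa_2\,\Xi}{(\kappa_1-\kappa_2)^2},\qquad
\cD=\kappa_1\p_{\kappa_1}+\kappa_2\p_{\kappa_2}.
\end{align}
The $s$-integrals converge uniformly in $\sigma$. Integrating
\eqref{variations} over $\sigma$, we obtain the exact formulas
\begin{align}
\cN=\pi\,\tau[\cD\cY],\qquad S=\frac1\pi\,\tau[\cD(\ell_2\cY)],
\label{NS}
\end{align}
with
\begin{align}
\ell=1-\frac{z}{J}
=(1+\eps\eta)\Bigl(\frac{\kappa_-}{\kappa}+\frac{\kappa}{\kappa_+}\Bigr)-2\eps\eta .
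\label{ell}
\end{align}

As a check, take the Okawa type with $G=1+K$. Then
$\cD\cY=-\kappa_1\kappa_2/[(1+\kappa_1)^2(1+\kappa_2)]$, and \eqref{tau} gives
$\cN=W^3$ at finite $\eps,\eta$. At $\eps=0$ this is $(1+\eta)^{-3}$, in
agreement with the integral of eq.~(2.28) of \cite{HK2}.

\subsection{Removing the regularization}

We now impose a scaling condition. Let $z_1,z_2\to0$ in any closed subsector of
$\Sigma$, with $r=z_1/z_2$ bounded away from $0$ and $\infty$. We require
\begin{align}
G(z)\propto z^{n_0}(1+O(z)),\qquad \frac{D_{12}}{G_1}=d^0(r)+O(z_2),
\label{scaling}
\end{align}
where $d^0$ is a Laurent polynomial. We require the same of
$\cF(1/z_1,1/z_2)$, with data $n_\infty$ and $d^\infty$. Since $D$ is symmetric
and $D_{11}=2G_1$, at each end
\begin{align}
d(1/r)=r^n\,d(r),\qquad d(1)=2 .
\label{dcond}
\end{align}
For small $\kappa_i$, Cauchy's estimates give $\cD\cY=O(\kappa_2)$ and
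$\cY=\cY_0+O(\kappa_2)$, where
\begin{align}
\cY_0(r)=\frac{r}{(r-1)^2}\bigl(2-d^0(r)-n_0\ln r\bigr).
\end{align}
For large $\kappa_i$ we likewise have $\cD\cY=O(1/\kappa_2)$ and
$\cY\to\cY_\infty(1/r)$.

The limit is controlled by one estimate. Consider comparable $\kappa_1,\kappa_2$
in the range $\eps\lesssim|\kappa_2|\lesssim1/\eta$. Then, uniformly in $\eps$
and $\eta$,
\begin{align}
|h|\le A|\kappa_2|^{\pm1}\quad\Longrightarrow\quad
|\av{h}_s|\le{\rm const}\cdot A\,s^{\mp1}.
\label{estimate}
\end{align}
Indeed, on the contour $\kappa$ stays in a closed subsector, and $|\kappa|$ is
comparable to $(|z|+\eps)/(1+\eta|z|)$. For the upper sign, subtract the
constant $h(\kappa_-,\kappa_-)$. The difference is $O(A|z|)$: this is immediate
for $|z|\gtrsim\eps$ and follows from Cauchy's estimate for $|z|\lesssim\eps$.
For the lower sign, subtracting $h(\kappa_+,\kappa_+)$ gives $O(A/|z|)$ in the
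same way.

For $h=\cD\cY$ both bounds apply, so we may set $\kappa=z$ inside the first
integral of \eqref{NS}. The integrand is then a total $s$-derivative. Using the
antisymmetry of \eqref{av} at $s\to0$, we get
\begin{align}
\cN\to-\pi\av{\cY_0}_1-\pi\av{\cY_\infty}_1 .
\label{Nlim}
\end{align}

For $S$, the constant in \eqref{ell} contributes $O(\eps\eta)$. The first term
gives $h=\kappa_-(\cD\cY-\cY)/\kappa_2$. This is bounded by a multiple of
$\eps/|\kappa_2|$, and hence also by a multiple of $|\kappa_2|/\eps$. After the
rescaling $z\to\eps z$, \eqref{estimate} again allows dominated convergence. The
limit is the function $-\cY_0/z_2$ with both arguments shifted by one. The shift
multiplies \eqref{av} by $e^{-s}$, and the homogeneity gives a factor $s$. Thus
$\tau[h]\to-\av{\cY_0/z_2}_1$.

The second term of \eqref{ell} reduces to the first. An inversion and a
rescaling of $z$ turn $1/\kappa$ into the regularized variable with end values
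$1/\kappa_+$ and $1/\kappa_-$. Both $\cD$ and, by \eqref{tauinv}, $\tau$ change
sign. Therefore
\begin{align}
S\to-\frac1\pi\av{\cY_0/z_2}_1-\frac1\pi\av{\cY_\infty/z_2}_1 .
\label{Slim}
\end{align}

To evaluate these numbers, note that $(r-1)^2=-4\pi^2/\zeta^2$ on the contour.
For $M=1,2$ define
\begin{align}
\theta_M(k)=\av{z_2^Mr^k}_1
={\rm Im}\sum_{j>M}\binom{k}{j}\frac{(-2\pi i)^j}{(j-M-1)!}.
\label{theta}
\end{align}
We have $\theta_M(M-k)=-\theta_M(k)$ by antisymmetry, and $\theta_M(k)=0$ for
$k=0,1,2$. The logarithm in $\cY_0$ produces the $k$-derivative at $k=1$. With
$x=2\pi i$,
\begin{align}
\theta_1'(1)={\rm Im}(e^x-1-x)=-2\pi,\qquad
\theta_2'(1)={\rm Im}\bigl((x-2)e^x+x+2\bigr)=4\pi .
\end{align}
Write $d=\sum_kd_kr^k$, and put
\begin{align}
\cA_M[d]=\sum_kd_k\,\theta_M(k+1),\qquad \cA_M=\cA_M[d^0]+\cA_M[d^\infty].
\end{align}
Combining \eqref{Nlim} and \eqref{Slim} with \eqref{Wpure} and
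$\cT=2S+\cN/\pi^2$, we find in the limit
\begin{align}
\cN=W-\frac{\cA_2}{4\pi},\qquad -2\pi^2S=W+\frac{\cA_1}{2\pi},\qquad
\cT=-\frac{2\cA_1+\cA_2}{4\pi^3}.
\label{limit}
\end{align}
Thus $\cN=W$ and $\cT=0$ hold together if and only if $\cA_1=\cA_2=0$.

The Okawa type has $d=1+r^{-n}$. For $(n_0,n_\infty)=(-2,0)$, \eqref{limit}
gives $\cN=2-2\pi^2$ and $\cT=-6$, which are the known values \cite{H1}.
Limiting formulas of this kind for general $U$ are due to Hata \cite{H2} and
Kojita \cite{Koj}. The derivation above adds the exact expressions \eqref{NS}
and the control of the double limit.

\subsection{Solutions for any $(n_0,n_\infty)$}
\label{sec:solutions}

We first find, for each integer $n$, a real $d$ satisfying \eqref{dcond} and
$\cA_1[d]=\cA_2[d]=0$. For $n=0,1$ take $d=1+r^{-n}$. Otherwise take
\begin{align}
d(r)=\sum_{k=k_0}^{k_0+2}\mu_k\,(r^k+r^{-n-k}),\qquad k_0=\max(0,-n).
\label{dchoice}
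\end{align}
The three coefficients must solve
\begin{align}
\sum_k\mu_k=1,\qquad
\sum_k\mu_k\bigl[\theta_M(k+1)-\theta_M(k+n+M-1)\bigr]=0\quad(M=1,2).
\label{linear}
\end{align}
All arguments of $\theta_M$ here are non-negative integers. For such an argument
$j$, \eqref{theta} is a polynomial in $\pi$ with rational coefficients, equal to
$8\pi^3\binom j3$ plus higher powers. Up to terms independent of $k$, the
coefficients of $8\pi^3$ in the brackets are
\begin{align}
M=2:\ -\frac n2(k^2+nk),\qquad
M=1:\ -\frac n2(k^2+nk)+\frac12\bigl(k^2+(2n-1)k\bigr).
\end{align}
The determinant of \eqref{linear} is thus a rational polynomial in $\pi$ whose
lowest term is $32\,n(1-n)\,\pi^6$. It is non-zero because $\pi$ is
transcendental, and Cramer's rule gives the $\mu_k$.

Next we realize these data by a symmetric $\cF$. Define
\begin{align}
\cF^{[n]}(\xi_1,\xi_2)=
\begin{cases}
1-\frac12\,\xi_1^n\,d(\xi_1/\xi_2)&(n\ge0),\\[1mm]
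\frac12(\xi_1/\xi_2)^{n/2}\,d(\xi_1/\xi_2)-(\xi_1\xi_2)^{n/2}&(n<0).
\end{cases}
\end{align}
By \eqref{dcond}, this function is symmetric, has $G=\xi^n$ and vanishes at
$\xi_1=\xi_2=1$. Substitution gives $D_{12}/G_1=d+O(\xi^{|n|})$ for $n\ne0$, and
$D_{12}/G_1=2$ for $n=0$.

Choose an integer $m>3\max(|n_0|,|n_\infty|)$, put $\xi(z)=1-(1+z)^{-m}$, and set
\begin{align}
1-\cF_{12}=\Bigl[1-\cF^{[n_0]}\bigl(\xi(z_1),\xi(z_2)\bigr)\Bigr]
\Bigl[1-\cF^{[n_\infty]}\bigl(\xi(1/z_1),\xi(1/z_2)\bigr)\Bigr].
\label{solution}
\end{align}
The function $\xi$ has a simple zero at the origin, and its other zeros lie in
${\rm Re}\,z<0$. So \eqref{solution} satisfies the assumptions of
Sec.~\ref{sec:setup} for $\vartheta$ close to $\pi/2$. Near $z=0$ the second
factor is $1+O(z^m)$, which changes $D_{12}/G_1$ by at most $O(z^{m-3|n_0|})$.
Hence \eqref{scaling} holds with the chosen $d^0$, and the same is true at
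infinity. By \eqref{limit}, the hermitian field defined by \eqref{solution}
satisfies \eqref{main} and $\cT=0$.

Simpler choices exist in low cases. For example,
$\cF=1-(1+z_1)(1+z_2)$ has $d^0=2$ and $d^\infty=2r$. It is the inversion of
Hata's three-brane solution \cite{H1}.

\section{EOM against Fock states}
\label{sec:Fock}

We say that a function is of \emph{pole type} if it has the form $z^{-P}f(z)$,
with $P$ an integer and $f$ holomorphic and polynomially bounded in some
half-plane ${\rm Re}\,z>-\rho$, $\rho>0$. We say that $U$ is of pole type if
$1/G$ is of pole type and $\cF$ is a finite sum of products of such functions.
This includes every rational $U$ whose poles, and those of $1/G$, lie at $0$, at
$\infty$ or in ${\rm Re}\,K<0$. Neither \eqref{scaling} nor hermiticity is
assumed. In this section $E_{123}=z_2e_{123}$ denotes the unregularized
coefficient.

\subsection{Solutions with $n_0=0,1$}
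\label{sec:pass}

A Fock state has width one. Its correlator with wedge states carrying $B$ and
$c$ is therefore smooth for $t_i\ge0$, with polynomially bounded derivatives.
Suppose that a coefficient function is holomorphic for
${\rm Re}\,z_i\ge-\rho'$, with $0<\rho'<1$, and bounded there by
$A\prod_i(1+|z_i|)^k$. Its inverse Laplace transform is $\prod_i(1+\p_{t_i})^{k+2}$
acting on a continuous function of size $O(Ae^{-\rho's})$. So each Fock
component is $O(A)$, and it is continuous under pointwise convergence within
this bound.

For \eqref{solution} with $n_0\in\{0,1\}$, both $\cF$ and $z/G$ are holomorphic
and polynomially bounded in a half-plane ${\rm Re}\,z>-\rho$, and so is $E$. For
small $\eps,\eta$, the map $\kappa$ sends ${\rm Re}\,z\ge-\rho/2$ into that
half-plane, with $|\kappa|\le2|z+\eps|$. The regularized coefficient
\[
\bigl(1+\eta(z_2+\eps)\bigr)^2E(\kappa_1,\kappa_2,\kappa_3)
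\]
thus obeys a uniform polynomial bound. It follows that $\Psi$ converges in every
Fock component. By \eqref{Psireg},
\begin{align}
\int\phi\,\Gamma=O(\eps+\eta)
\end{align}
for every Fock state $\phi$. This completes the proof of (II).

The argument does not depend on the values of the $\mu_k$. Since \eqref{linear}
is non-degenerate, for $n_\infty\ne0,1$ we can instead arrange
$\cA_2=-2\cA_1$ with any real $\cA_1$. The resulting field passes both EOM tests
and has $\cN=W+\cA_1/(2\pi)$. So the two tests alone do not quantize the energy.
The equality $\cN=W$ is an independent condition, and it does quantize it.

\subsection{Test states with two anti-ghosts}

We turn to (III). Let $U$ be of pole type. At fixed $\eps$, the argument above
allows us to set $\eta=0$ in Fock components. Then \eqref{Psireg} becomes
\begin{align}
\Gamma=\eps\,E(z_1+\eps,z_2+\eps,z_3+\eps)\,cc,
\label{Gamma}
\end{align}
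where $z_2$ is the slot between the two ghosts.

Some functions $E$ give a vanishing $\Gamma$ because of the identities
$(\p^kc)^2=0$ \cite{Erl}; see also \cite{Gah}. The factors $z_1-z_2$ and
$z_2-z_3$ differentiate the first and the second ghost. Hence every finite sum
\begin{align}
\sum_kX_k(z_1,z_3)\bigl[(z_2-z_1)(z_2-z_3)\bigr]^k
\label{null}
\end{align}
drops out of \eqref{Gamma}. These are the polynomials in $z_2$ that are
invariant under $z_2\to z_1+z_3-z_2$, and we call them null. We will show that
\emph{the Fock test forces $E$ to be the sum of a null function and a function
with no pole at $z_1=0$, $z_2=0$ or $z_3=0$.}

Add a null function to $E$ so that the sum of its three pole orders is as small
as possible. Let $P$ be the largest of the three orders, and suppose that
$P\ge1$. Let $E^{(i)}$ be the coefficient of $z_i^{-P}$, a function of the other
two variables.

As test states we take the local operators in the sliver frame
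\begin{align}
\phi_{pq}=\oint du\,u^{-p}\,b(u)\oint du'\,u'^{-q}\,b(u')\;c\p c\p^2c(0),
\qquad p,q>P .
\end{align}
They are finite combinations of Fock states of ghost number one. The cylinder
has circumference $L=s+1$, and the two ghosts of $\Gamma$ sit at
$x_1=\frac12+t_1$ and $x_2=x_1+t_2$. The operator $c\p c\p^2c$ saturates the zero
modes, with an expectation value independent of $L$. In its presence the
$b(u)c(x)$ propagator is fixed by its poles and its decay at $u\to\pm i\infty$.
Up to a sign it is
\begin{align}
\frac{\pi}{L}\,\frac{\sin^3(\pi x/L)}{\sin^3(\pi u/L)\,\sin(\pi(x-u)/L)} .
\end{align}
Let $\chi_p(x)$ be the coefficient of $u^{p-1}$ in this expression. By Wick's
theorem, up to a non-zero constant,
\begin{align}
\int\phi_{pq}\Gamma=\eps\int d^3t\,e^{-\eps s}\,\hat E(t)\,
\bigl[\chi_p(x_1)\chi_q(x_2)-\chi_q(x_1)\chi_p(x_2)\bigr].
\label{pairing}
\end{align}
The function $\chi_p$ is $L^{-p}$ times a periodic function of $x/L$, with poles
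of order $p$ at $x\in L\mathbb Z$. At distance at least $\frac12$ from these
points, it and its derivatives are $O({\rm dist}(x,L\mathbb Z)^{-p})$. As
$L\to\infty$ at fixed $x$, it tends to $x^{-p}$ together with its derivatives.

We now extract the leading term of \eqref{pairing}. Use a smooth partition of
unity in the ratios $(1+t_i)/(3+s)$, with the $i$-th piece supported where the
$i$-th ratio is at least $\frac14$. On that piece the bracket and its
derivatives are bounded by a multiple of $\prod_{j\ne i}(1+t_j)^{-P-1}$.

Each factor of $\hat E$ is a polynomial of degree at most $P-1$ plus an
exponentially decaying distribution of finite order. The integrals over $t_j$
with $j\ne i$ therefore converge uniformly. In the $t_i$ integral, only the term
$t_i^{P-1}/(P-1)!$ contributes at order $\eps^{-P}$, and it picks out the value
of the integrand at $t_i\to\infty$. Dominated convergence gives
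\begin{align}
\lim_{\eps\to0}\eps^{P-1}\!\int\phi_{pq}\Gamma
=\int dx_1dx_2\,\cM(x_1,x_2)\,\bigl(x_1^{-p}x_2^{-q}-x_1^{-q}x_2^{-p}\bigr),
\label{moments}
\end{align}
where $\cM=\hat E^{(1)}+\hat E^{(2)}+\hat E^{(3)}$. The positions are now
measured from the nearest image of the test operator:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
term & $x_1$ & $x_2$ & support\\
\hline\hline
$\hat E^{(3)}$ & $\frac12+t_1$ & $\frac12+t_1+t_2$ & $\frac12\le x_1\le x_2$\\
$\hat E^{(2)}$ & $\frac12+t_1$ & $-\frac12-t_3$ & $x_1\ge\frac12,\ x_2\le-\frac12$\\
$\hat E^{(1)}$ & $-\frac12-t_2-t_3$ & $-\frac12-t_3$ & $x_1\le x_2\le-\frac12$\\
\hline
\end{tabular}
\end{center}

Since $P\ge1$, the Fock test makes \eqref{moments} vanish for all $p,q>P$. For
some finite $k$, the distribution $(x_1x_2)^{-P-1}\cM$ is a continuous
functional on $C^k$ functions of $(1/x_1,1/x_2)\in[-2,2]^2$. It annihilates all
antisymmetric polynomials, and polynomials are dense in $C^k$. Hence
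\begin{align}
\cM(x_1,x_2)=\cM(x_2,x_1).
\end{align}

Compare this with the supports in the table. No term lies in the quadrant
$x_1<0<x_2$, so $E^{(2)}=0$. The term $\hat E^{(3)}$ must be supported on
$x_1=x_2$, that is at $t_2=0$, so $E^{(3)}$ is a polynomial in $z_2$. The Laplace
variables conjugate to $x_1$ and $x_2$ are $z_1-z_2$ and $z_2$, and this
polynomial is symmetric in them. Thus
$E^{(3)}=\sum_kX_k(z_1)[(z_2-z_1)z_2]^k$.

If $E^{(3)}\ne0$, subtract from $E$ the null function
\begin{align}
z_3^{-P}\sum_kX_k(z_1)\bigl[(z_2-z_1)(z_2-z_3)\bigr]^k .
\end{align}
This lowers the pole order in $z_3$ and does not raise the other two, contrary
to minimality. So $E^{(3)}=0$, and in the same way $E^{(1)}=0$. This contradicts
the definition of $P$, and the claim is proved.

\subsection{Restriction on $n_0$}

We apply the claim to the original coefficient
\begin{align}
E_{123}=z_2\cF_{13}+F_2\,\cF_{12}\cF_{23},\qquad F(z)=\frac{z}{G(z)} .
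\label{Eoriginal}
\end{align}

Suppose first that $\cF$ has a pole in its first argument,
\begin{align}
\cF_{12}=z_1^{-P}\bigl(A(z_2)+O(z_1)\bigr),\qquad P\ge1,\quad A\ne0 .
\label{Fpole}
\end{align}
The coefficient of $z_1^{-P}$ in \eqref{Eoriginal} is
\begin{align}
H(z_2,z_3)=z_2A_3+F_2A_2\cF_{23},
\end{align}
and there is no higher pole. By the claim, $H$ comes from a null function, so it
is a polynomial in $z_2$ invariant under $z_2\to z_3-z_2$. In particular,
\begin{align}
H(0,z)=H(z,z)=zA+FA(1-G)=F(z)A(z).
\end{align}
On the other hand, \eqref{Fpole} shows that
$H(0,z_3)=\lim_{z_2\to0}F_2A_2\cF_{23}$ is a constant multiple of $A(z_3)$.
Therefore $F$ is constant, $G\propto K$, and $n_0=1$. A pole in the second
argument is treated by exchanging $z_1$ with $z_3$ and transposing $\cF$.

Suppose next that $\cF$ has no pole in either argument. Then $G=1-\cF_{11}$ has
no pole, and $n_0\ge0$. If $n_0\ge1$, then $\cF(0,0)=1$, so
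$\cF_{12}\cF_{23}$ does not vanish identically at $z_2=0$. By the claim, $E$ has
no pole in $z_2$. Hence $F$ has no pole, and $n_0=1$.

In all cases $n_0\in\{0,1\}$, which proves (III). Together with
Sec.~\ref{sec:pass}, this determines exactly the charges of the solutions of
pole type that pass the Fock test:
\begin{align}
(n_0,n_\infty)\in\{0,1\}\times\mathbb Z .
\label{classification}
\end{align}
Each of these pairs is realized with $\cT=0$ and $-2\pi^2S=\cN=W$.

\subsection{Relation to earlier arguments}

The failure of the Fock test was previously found for particular solutions
\cite{MS,H1}. The anomalies in $\cN$ and $\cT$ can be canceled by adding terms to
$U$ \cite{H1,Koj}, so one could hope to cancel the Fock anomaly in the same way.
Statement (III) shows that no $U$ of pole type does so when $G$ has a pole at
$K=0$. This answers Hata's question negatively in that class, while (II) answers
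it positively once the singularity is placed at $K=\infty$.

Masuda, Noumi and Takahashi \cite{MNT} argued against $KBc$ multi-branes from
the form of their boundary states. Erler \cite{Erl} classified the $KBc$
solutions that admit a level expansion around $K=0$. Our result is consistent
with both. It starts, however, from fields with arbitrary poles at $K=0$, and
uses only the regularized EOM.

\section{Conclusion}
\label{sec:concl}

The extended gravitational coupling of Hata and Kojita is the functional
$w(0)-w(\infty)$. It is defined off shell, for hermitian and non-hermitian
fields, and it is fixed by $KBc$ gauge invariance and inversion symmetry. For
every brane number it equals the energy of an explicit solution that passes both
EOM tests. By \eqref{classification}, the GIO alone cannot reproduce the energy
of any multi-brane of pole type that passes the Fock test.

These results have the following limits. The energy is defined by integrating
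over $s>0$, as in \cite{HK2,HK3}; Masuda \cite{Mas} has stressed that this is a
prescription for identity-like terms. Gauge invariance has been shown within the
$KBc$ algebra only. Statement (III) concerns the regularization \eqref{reg} and
does not cover branch points at $K=0$. Finally, we have not determined the open
string spectrum around our solutions, which would be needed to identify them
fully with coincident D-branes.

\appendix
\section{Correlators in the sliver frame}
\label{app:corr}

Put $x_{ji}=x_j-x_i$ and $S_{ij}=\sin\omega x_{ji}$. The ghost correlator of
\cite{Okawa}, in the conventions of \cite{HK3}, can be written as
\begin{align}
\langle Bc(x_1)c(x_2)c(x_3)c(x_4)\rangle_s=-\frac{s^2}{4\pi^3}\bigl[\,
&x_{43}S_{12}+x_{41}S_{23}+x_{21}S_{34}\nn\\
&-x_{42}S_{13}-x_{31}S_{24}+x_{32}S_{14}\bigr].
\label{Bcccc}
\end{align}
For $\int\cV(y)\Psi$ the four positions are $0$, $t_3+iy$, $t_3-iy$ and
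$t_1+t_3$. Then \eqref{Bcccc} equals
\begin{align}
-\frac{is^2}{2\pi^3}\Bigl[\,&(t_1\cos\omega t_3+t_3\cos\omega t_1)\sinh\nu
+y\gamma\cosh\nu\nn\\
&-\tfrac12(t_1+t_3)\sinh2\nu-y\sin\omega(t_1+t_3)\Bigr].
\end{align}
The matter correlator is
$\langle\p X(iy)\bar\p X(-iy)\rangle_s=-\pi^2/(2s^2\sinh^2\nu)$. The product of
the two, multiplied by $2\pi^2\cdot2/(\pi i)$, is \eqref{kernel}. At $t_1=0$ it
reduces to the kernel found in \cite{HK3}.

\section{Calculation of $\int Q_MX$}
\label{app:exact}

Let $\Phi_{1234}$ describe a superposition of $Bcf_1cf_2cf_3cf_4$, and write
$u=z_1$, $v=z_2$. By \eqref{Bcccc} and \eqref{av}, its integral is
$\frac1{4\pi^3}\int_0^\infty ds\,s\,\av{\,\cdot\,}_s$ applied to the sum of the
six left-hand sides in \eqref{six} below.

By cyclicity we may replace $X$ by the superposition of $Bcf_1cf_2cf_3$ with
coefficient $Y_{123}=Z_{1231}$. Since
$\int cf_1cf_2cf_3=\int Bcf_1cf_2cf_3c$, the field $Q_MX$ corresponds to
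\begin{align}
\Phi_{1234}=-M_1Y_{234}+M_2Y_{134}+M_3(Y_{123}-Y_{124}).
\end{align}
Let $Y^i$ be the derivative of $Y$ with respect to its $i$-th argument. When the
last two arguments coincide, $Z_{1224}=0$ implies $Y=Y^1=Y^2+Y^3=0$. Using this,
we find
\begin{align}
\p_3\Phi(uvvv)&=-M_uY^2(vvv),\nn\\
(\p_1+\p_2+\p_3)\Phi(vuvv)&=M_uY^2(vvv)-M_vY^2(uvv)+M_vY^3(vuv),\nn\\
\p_1\Phi(vvuv)&=-M_v'Y(vuv)+M_vY^1(vuv)+M_uY^1(vvu),\nn\\
-(\p_2+\p_3)\Phi(uuvv)&=-M_vY^3(uuv),\nn\\
-(\p_1+\p_2)\Phi(vuuv)&=M_v'Y(uuv)+M_vY^1(uuv)-M_u'Y(vuv)\nn\\
&\quad-M_uY^2(vuu)+M_uY^2(vuv),\nn\\
\p_2\Phi(uuuv)&=M_u'Y(uuv)-M_u(Y^1+Y^2)(uuv)+M_uY^2(uuu).
\label{six}
\end{align}
The terms with argument $(vvv)$ cancel. The term with $(uuu)$ depends on one
variable, and the terms with $(uvv)$ and $(vuu)$ form a symmetric function, so
these drop out of \eqref{av}. In the terms with $(uuv)$ we exchange $u$ and $v$
and reverse the sign. Since $R_X=Y(vuv)+Y(vvu)$, the sum becomes
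\begin{align}
(M_u\p_u+M_v\p_v-M_u'-M_v')R_X
=(u-v)^2(M_u\p_u+M_v\p_v)\frac{R_X}{(u-v)^2}.
\end{align}
Here we used $2(M_u-M_v)=(u-v)(M_u'+M_v')$, which holds for quadratic $M$. On
the contour $(u-v)^2=-4\pi^2/s^2$, and \eqref{exact} follows. For $M=K$ it
expresses $\int QX$ as a surface term in $s$, as observed in \cite{Koj}.

\end{document}
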